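\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\dD}{\mathbb D}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[A short proof of trace formulae on lattices]
{A short proof of the trace formulae for Schr\"odinger operators
with complex potentials on cubic lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the determinant bound and the trace formulae of
Korotyaev and Laptev for Schr\"odinger operators on $\Z^d$, $d\ge3$, with
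complex potentials in $\ell^{2/3}$. One application of the Hausdorff--Young
inequality replaces all asymptotic analysis of Bessel functions. The constant
in the determinant bound is less than $3$ in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge3$ and let $H=H_0+V$ be the operator in $\ell^2(\Z^d)$ defined by
\[
(H_0f)_n=\frac12\sum_{|m-n|=1}f_m,\qquad (Vf)_n=V_nf_n,\qquad n\in\Z^d.
\]
Throughout the paper the numbers $V_n$ are complex and
\begin{equation}\label{V}
\|V\|_{2/3}=\Big(\sum_{n\in\Z^d}|V_n|^{2/3}\Big)^{3/2}<\infty .
\end{equation}
The spectrum of $H_0$ is $[-d,d]$. Since $V$ is of trace class, the spectrum
of $H$ outside this interval consists of isolated eigenvalues of finite
multiplicity. Korotyaev and Laptev \cite{KL} showed that the perturbation
determinant of the pair $H,H_0$ is bounded by $e^{C(d)\|V\|_{2/3}}$. From this
they derived trace formulae and estimates for the eigenvalues. Our aim is a
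simpler proof of these results.

\medskip
Sums of eigenvalues for complex potentials in $\R^d$ were estimated, for
example, in \cite{FLLS,DHK}. For complex Jacobi matrices see \cite{BGK}, and
for trace formulae with real potentials on $\Z^d$ see \cite{IK}.

The main difficulty in \cite{KL} is to bound the kernel of
$(H_0-\lambda)^{-1}$ uniformly in the lattice sites and in $\lambda$. The
kernel of $e^{itH_0}$ is a product of $d$ Bessel functions, and the problem
reduces to
\begin{equation}\label{J}
\sup_{m\in\Z}\int_0^\infty|J_m(t)|^3\,dt<\infty .
\end{equation}
The decay of $\sup_m|J_m(t)|$ is only of order $t^{-1/3}$, which just fails to
give \eqref{J}. In \cite{KL} the ratio $m/t$ is therefore split into three
ranges, each with its own asymptotic formula, and the middle range requires a
uniform expansion in Airy functions. Korotyaev and M{\o}ller \cite{KM} use
instead the pointwise inequalities of Landau \cite{La} and Krasikov \cite{Kr}.
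Their estimates lead to trace formulae for a regularised determinant and a
larger class of potentials \cite{K}. Uniform resolvent bounds have also been
derived from endpoint Strichartz estimates, by Tadano and Taira \cite{TT} for
$d\ge4$, and from the Fourier decay of measures on Fermi surfaces, by Taira
\cite{Ta} for $d=3$ and by Chen \cite{Ch} for $d\ge4$. These papers prove more
than the bound needed here, by considerably longer arguments. For other
$L^p$ estimates of Bessel functions that are uniform in the order, see Guo
\cite{Gu} and Stempak \cite{St}.

\medskip
We prove \eqref{J} without any information on the decay of $J_m$. The
substitution $x=\cos k$ in Bessel's integral shows that $i^mJ_m$ is the Fourier
transform of the function
\[
\frac{\cos(m\arccos x)}{\pi\sqrt{1-x^2}},\qquad |x|<1 .
\]
The order $m$ now occurs only in a factor bounded by $1$, and
$(1-x^2)^{-1/2}$ belongs to $L^{3/2}(-1,1)$. Hence \eqref{J} follows from the
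Hausdorff--Young inequality, see Lemma \ref{Lbes}. The representation and the
inequality are both classical, but we have not seen them combined for this
purpose.

The reduction to \eqref{J}, the splitting of $V$ into three equal powers and
the use of the canonical factorisation are taken from \cite{KL}. The
description of the Taylor coefficients by Chebyshev polynomials is borrowed
from the sum rules for Jacobi matrices, see Killip and Simon \cite{KS}. We
prove all these steps below. Besides the Hausdorff--Young inequality we quote
only textbook facts on determinants and on bounded analytic functions.

\section{Notation and main results}

Let $\dD=\{|z|<1\}$ and $\T=\R/2\pi\Z$. We write $\cB_1$ and $\cB_2$ for the
trace class and the Hilbert--Schmidt class, and $T_n$ for the Chebyshev
polynomials, $T_n(\cos k)=\cos nk$. The function
\[
\lambda(z)=\frac d2\Big(z+\frac1z\Big)
\]
maps $\dD\setminus\{0\}$ conformally onto $\C\setminus[-d,d]$, and it maps the
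upper half-disc onto the lower half-plane. The branch of the square root is
fixed by $\sqrt{\lambda^2-d^2}=\frac d2(z^{-1}-z)$. Put
$R_0(\lambda)=(H_0-\lambda)^{-1}$ and
\[
D(z)=\det\big(I+VR_0(\lambda(z))\big),\quad 0<|z|<1,\qquad D(0)=1 .
\]
Let $z_j$, $j=1,\dots,N$, $0\le N\le\infty$, be the zeros of $D$ in $\dD$,
repeated according to multiplicity. The numbers $\lambda_j=\lambda(z_j)$ are
the eigenvalues of $H$ outside $[-d,d]$, with their algebraic multiplicities
\cite[Ch.~IV]{GK}. We use the constants
\[
a=\frac2d,\qquad
\gamma=\frac1{\pi^2}\Big(\int_{-1}^1\frac{dx}{(1-x^2)^{3/4}}\Big)^2=2.78\ldots,
\qquad M=\gamma\|V\|_{2/3}.
\]

\begin{theorem}\label{T1}
Let $V$ satisfy \eqref{V}. Then $D$ is analytic in $\dD$, extends continuously
to $\overline\dD$, and
\begin{equation}\label{bound}
|D(z)|\le e^{\gamma\|V\|_{2/3}},\qquad |z|\le1 .
\end{equation}
Its zeros can be ordered so that $0<r_0=|z_1|\le|z_2|\le\cdots$; if $N=0$ we
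put $r_0=1$. For $|z|<r_0$ the branch of $\log D$ vanishing at $0$ is given by
\begin{equation}\label{cn}
\log D(z)=-\sum_{n\ge1}c_nz^n,\qquad
c_n=\frac2n\Tr\big(T_n(H/d)-T_n(H_0/d)\big).
\end{equation}
In terms of $d_n=\Tr(H^n-H_0^n)$ the first coefficients are
\begin{equation}\label{c14}
c_1=ad_1,\quad c_2=\frac{a^2d_2}2,\quad c_3=\frac{a^3d_3}3-ad_1,\quad
c_4=\frac{a^4d_4}4-a^2d_2,
\end{equation}
and $d_1=\Tr V$, $d_2=\Tr V^2$, $d_3=\Tr\big(V^3+\frac{3d}2V\big)$.
\end{theorem}

The Blaschke product of $D$, equal to $1$ when $N=0$, is
\begin{equation}\label{B}
B(z)=\prod_{j=1}^N\frac{|z_j|}{z_j}\,\frac{z_j-z}{1-\bar z_jz}.
\end{equation}

\begin{theorem}\label{T2}
Let $V$ satisfy \eqref{V}. Then $\sum_j(1-|z_j|)<\infty$ and the product
\eqref{B} converges absolutely in $\dD$. Moreover:

i) $|B|\le1$ in $\dD$, the radial limits of $B$ have modulus $1$ almost
everywhere, and $\int_\T\log|B(re^{it})|\,dt\to0$ as $r\to1$.

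ii) $D/B$ is analytic and has no zeros in $\dD$.

iii) For $|z|<r_0$ we have $\log B(z)=B_0-\sum_{n\ge1}B_nz^n$, where
$B_0=\sum_j\log|z_j|$ and, for $n\ge1$,
\[
B_n=\frac1n\sum_j\big(z_j^{-n}-\bar z_j^{\,n}\big),\qquad
|B_n|\le\frac2{r_0^n}\sum_j(1-|z_j|).
\]
\end{theorem}

\begin{theorem}\label{T3}
Let $V$ satisfy \eqref{V}. Then $\log|D(e^{it})|\in L^1(\T)$, and there is a
finite singular measure $\sigma\ge0$ on $\T$ such that
\begin{equation}\label{fact}
\begin{gathered}
D(z)=B(z)\exp\Big(\frac1{2\pi}\int_\T\frac{e^{it}+z}{e^{it}-z}\,d\mu(t)\Big),
\qquad z\in\dD,\\
d\mu(t)=\log|D(e^{it})|\,dt-d\sigma(t).
\end{gathered}
\end{equation}
Moreover, $\supp\sigma\subset\{t\in\T:D(e^{it})=0\}$.
\end{theorem}

\begin{theorem}[Trace formulae]\label{T4}
Let $V$ satisfy \eqref{V}. Then
\begin{gather}
\frac{\sigma(\T)}{2\pi}-B_0=\frac1{2\pi}\int_\T\log|D(e^{it})|\,dt\ge0,
\label{tr0}\\
B_n-c_n=\frac1\pi\int_\T e^{-int}\,d\mu(t),\qquad n\ge1 .\label{trn}
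\end{gather}
For $n=1,2$ these identities read
\begin{align}
\sum_j\big(z_j^{-1}-\bar z_j\big)
&=\frac2d\Tr V+\frac1\pi\int_\T e^{-it}\,d\mu(t),\label{tr1}\\
\sum_j\big(z_j^{-2}-\bar z_j^{\,2}\big)
&=\frac4{d^2}\Tr V^2+\frac2\pi\int_\T e^{-2it}\,d\mu(t),\label{tr2}
\end{align}
and in terms of the eigenvalues we have
\begin{equation}\label{trl}
\begin{aligned}
\sum_j\Im\lambda_j&=\Tr\Im V-\frac d{2\pi}\int_\T\sin t\,d\mu(t),\\
\sum_j\Re\sqrt{\lambda_j^2-d^2}&=\Tr\Re V+\frac d{2\pi}\int_\T\cos t\,d\mu(t).
\end{aligned}
\end{equation}
\end{theorem}

\begin{theorem}\label{T5}
Let $V$ satisfy \eqref{V}. Then
\begin{gather}
\sum_j(1-|z_j|)\le-B_0\le M-\frac{\sigma(\T)}{2\pi},\label{e0}\\
\Big|\sum_j\Im\lambda_j-\Tr\Im V\Big|\le dM,\qquad
\Big|\sum_j\Re\sqrt{\lambda_j^2-d^2}-\Tr\Re V\Big|\le dM .\label{e1}
\end{gather}
In particular, $\sum_j\sqrt{\lambda_j^2-d^2}\le\Tr V+dM$ if $V\ge0$.
\end{theorem}

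\noindent{\bf Remarks.}
1) These are Theorems 2.1--2.5 of the 2016 preprint of \cite{KL}. There the
constants are not specified, and \eqref{e1} is stated as a pair of upper bounds
for $\Im V\ge0$ and for $V\ge0$ respectively.

2) We have corrected some numerical factors. In that preprint the factors $1/n$
are missing from $c_2,c_3,c_4$, and \eqref{tr2} has $1/\pi$ in place of
$2/\pi$. As a check, a potential with a single nonzero value $v$ gives
$D=1-v/\lambda+O(\lambda^{-3})$, so that $c_2=a^2v^2/2$.

\section{Determinants}

\subsection{The free resolvent}
For $w\in L^1(\R)\cap L^{3/2}(\R)$ the Hausdorff--Young inequality
\cite[Theorem IX.8]{RS} states that
\begin{equation}\label{HY}
\int_\R\Big|\int_\R e^{itx}w(x)\,dx\Big|^3dt
\le2\pi\Big(\int_\R|w(x)|^{3/2}dx\Big)^2 .
\end{equation}
We apply it to the functions
\[
\varphi_m(t)=\frac1{2\pi}\int_{-\pi}^\pi e^{-imk+it\cos k}\,dk,\qquad m\in\Z .
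\]
They are equal to $i^mJ_m(t)$, but only their definition is used.

\begin{lemma}\label{Lbes}
For every $m\in\Z$ we have $\int_0^\infty|\varphi_m(t)|^3dt\le\gamma$.
\end{lemma}

\begin{proof}
The substitution $x=\cos k$ gives
\[
\varphi_m(t)=\frac1\pi\int_0^\pi e^{it\cos k}\cos mk\,dk
=\int_{-1}^1e^{itx}\,\frac{\cos(m\arccos x)}{\pi\sqrt{1-x^2}}\,dx .
\]
In particular $|\varphi_m|$ is even. By \eqref{HY} and $|\cos|\le1$,
\[
2\int_0^\infty|\varphi_m(t)|^3dt
\le2\pi\Big(\int_{-1}^1\frac{dx}{\pi^{3/2}(1-x^2)^{3/4}}\Big)^2=2\gamma .
\qedhere
\]
\end{proof}

Denote the kernel of $R_0(\lambda(z))$ by $G_{n-n'}(z)$, where $n,n'\in\Z^d$.
With $G_n(0)=0$, each $G_n$ is continuous in $\dD$.

\begin{lemma}\label{LG}
Each $G_n$ extends continuously to $\overline\dD$, and $|G_n|\le\gamma$.
\end{lemma}

\begin{proof}
The Fourier transform turns $H_0$ into multiplication by
$\cos k_1+\dots+\cos k_d$. Thus $e^{itH_0}$ is the convolution with
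$\prod_j\varphi_{n_j}(t)$, and for $\Im\lambda(z)<0$ the formula
$R_0(\lambda)=-i\int_0^\infty e^{it(H_0-\lambda)}dt$ becomes
\begin{equation}\label{G}
G_n(z)=-i\int_0^\infty e^{-it\lambda(z)}\prod_{j=1}^d\varphi_{n_j}(t)\,dt .
\end{equation}
Since $|\varphi_m|\le1$ and $d\ge3$, H\"older's inequality and Lemma \ref{Lbes}
give
\[
\int_0^\infty\prod_{j=1}^d|\varphi_{n_j}|\,dt
\le\int_0^\infty|\varphi_{n_1}\varphi_{n_2}\varphi_{n_3}|\,dt\le\gamma .
\]
So the right side of \eqref{G} is bounded by $\gamma$, and by dominated
convergence it is continuous for $\Im\lambda(z)\le0$. This proves the lemma on
the closed upper half-disc. The lower half follows from
$G_n(\bar z)=\overline{G_n(z)}$. The two extensions agree on $(-1,1)$, and
hence also at $\pm1$.
\end{proof}

\subsection{Trace class operators}
We use the following standard facts \cite[Chs.~III, IV]{GK}.

$\bullet$ $\|AC\|_{\cB_1}\le\|A\|_{\cB_2}\|C\|_{\cB_2}$ for $A,C\in\cB_2$.

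$\bullet$ The function $A\mapsto\det(I+A)$ is continuous on $\cB_1$, and
$|\det(I+A)|\le e^{\|A\|_{\cB_1}}$.

$\bullet$ If $A\in\cB_1$ and $C$ is bounded, then $\Tr AC=\Tr CA$ and
$\det(I+AC)=\det(I+CA)$.

$\bullet$ If $F-I$ is an analytic function with values in $\cB_1$, then
$\det F$ is analytic, and $(\log\det F)'=\Tr F^{-1}F'$ wherever $F$ is
invertible.

\subsection{The Fredholm determinant}

\begin{lemma}\label{Lbound}
The function $D$ extends continuously to $\overline\dD$ and satisfies
\eqref{bound}.
\end{lemma}

\begin{proof}
Write $V=qu^2$ with $u_n=|q_n|=|V_n|^{1/3}$, and let $\|u\|$ be the norm of $u$
in $\ell^2(\Z^d)$. Then $\|q\|_{\cB_2}=\|u\|$ and $\|u\|^3=\|V\|_{2/3}$. Since
$qu\in\cB_1$, we may move one factor $u$ and obtain
\[
D(z)=\det\big(I+qX(z)\big),
\]
where $X(z)$ has the kernel $u_nG_{n-n'}(z)u_{n'}$. By Lemma \ref{LG} this
kernel is continuous in $z\in\overline\dD$ and is dominated by the square
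summable kernel $\gamma u_nu_{n'}$. Hence $X:\overline\dD\to\cB_2$ is
continuous and $\|X(z)\|_{\cB_2}\le\gamma\|u\|^2$. Therefore
$qX:\overline\dD\to\cB_1$ is continuous, with
$\|qX(z)\|_{\cB_1}\le\gamma\|u\|^3=M$, and both claims follow.
\end{proof}

\begin{lemma}\label{Ltaylor}
The function $D$ is analytic in $\dD$, and \eqref{cn} holds for small $|z|$.
\end{lemma}

\begin{proof}
Put $Q(z)=1+z^2-azH$ and $Q_0(z)=1+z^2-azH_0$. Since $Q_0(0)=I$ and
$Q_0=-az(H_0-\lambda(z))$ for $z\ne0$, the operator $Q_0$ is invertible in
$\dD$. Moreover $D=\det F$, where
\[
F=QQ_0^{-1}=I-azVQ_0^{-1}.
\]
Thus $D$ is analytic. Differentiating $Q=FQ_0$, we find for small $z$
\[
Q_0^{-1}(F^{-1}F')Q_0=Q^{-1}Q'-Q_0^{-1}Q_0'
=-2\sum_{n\ge1}\big(T_n(H/d)-T_n(H_0/d)\big)z^{n-1}.
\]
The second equality comes from differentiating the generating function
$\log(1-2xz+z^2)=-2\sum_{n\ge1}T_n(x)z^n/n$. The left side is analytic with
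values in $\cB_1$, so its Taylor series converges in $\cB_1$. Its trace is
$(\log D)'$. Taking traces term by term and integrating gives \eqref{cn}.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{T1}]
Analyticity, continuity and \eqref{bound} are contained in Lemmas \ref{Lbound}
and \ref{Ltaylor}. As $D(0)=1$, the zeros are different from $0$ and do not
accumulate in $\dD$, so they can be ordered as stated. The function $\log D$ is
analytic for $|z|<r_0$, and hence \eqref{cn} holds in this whole disc. The
formulae \eqref{c14} follow from $T_1=x$, $T_2=2x^2-1$, $T_3=4x^3-3x$ and
$T_4=8x^4-8x^2+1$. The values of $d_1,d_2,d_3$ follow by expanding $(H_0+V)^n$,
because the diagonal entries of $H_0$ and $H_0^2$ are $0$ and $d/2$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T2} and \ref{T3}]
Apply Theorem \ref{TH} and Lemma \ref{Lsupp} of the Appendix to $f=D$. The
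constant $e^{ic}$ equals $1$, since $D$ and the other factors are positive at
$z=0$. Only part iii) of Theorem \ref{T2} remains. For $|z|<r_0\le|w|<1$,
\[
\log\Big(\frac{|w|}w\,\frac{w-z}{1-\bar wz}\Big)
=\log|w|-\sum_{n\ge1}\big(w^{-n}-\bar w^n\big)\frac{z^n}n,
\]
and $|w^{-n}-\bar w^n|=|w|^{-n}(1-|w|^{2n})\le2nr_0^{-n}(1-|w|)$. Summation
over $w=z_j$ gives an absolutely convergent double series, and iii) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Take logarithms in \eqref{fact} and use
$\frac{e^{it}+z}{e^{it}-z}=1+2\sum_{n\ge1}e^{-int}z^n$. For $|z|<r_0$ we get
\[
-\sum_{n\ge1}c_nz^n=B_0+\frac{\mu(\T)}{2\pi}
+\sum_{n\ge1}\Big(\frac1\pi\int_\T e^{-int}d\mu(t)-B_n\Big)z^n ;
\]
the branches agree because both sides are real at $0$. Comparing coefficients
gives \eqref{trn} and $\mu(\T)=-2\pi B_0$. The latter is \eqref{tr0}, where the
sign follows from $\sigma\ge0$ and $B_0\le0$. Inserting \eqref{c14} gives
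\eqref{tr1} and \eqref{tr2}. Finally,
\[
\frac d2\big(z^{-1}-\bar z\big)=\Re\sqrt{\lambda^2-d^2}+i\Im\lambda,
\qquad\lambda=\lambda(z),
\]
so \eqref{trl} consists of the imaginary and real parts of \eqref{tr1},
multiplied by $d/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
The estimate \eqref{e0} follows from $1-x\le-\log x$, \eqref{tr0} and
\eqref{bound}. By \eqref{bound} the measure $d\nu=M\,dt-d\mu$ is nonnegative,
and its mass is $2\pi(M+B_0)\le2\pi M$. Consequently
\begin{equation}\label{mom}
\Big|\int_\T e^{-int}d\mu(t)\Big|=\Big|\int_\T e^{-int}d\nu(t)\Big|\le2\pi M,
\qquad n\ge1 .
\end{equation}
Together with \eqref{trl} this gives \eqref{e1}. If $V\ge0$, then all
$\lambda_j>d$ and the square roots are real.
\end{proof}

\section{Real potentials}

For real $V$ the numbers $\lambda_j$ and $z_j$ are real, and the results take
the following form, cf.\ \cite[Section 5]{KL}.

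\begin{corollary}
Let $V$ be real and satisfy \eqref{V}. Then
\begin{gather*}
\sum_j|\lambda_j^2-d^2|^{1/2}\sign\lambda_j
=\Tr V+\frac d{2\pi}\int_\T e^{-it}d\mu(t),\\
\sum_j|\lambda_j|\,|\lambda_j^2-d^2|^{1/2}
=\Tr V^2+\frac{d^2}{2\pi}\int_\T e^{-2it}d\mu(t)\le\Tr V^2+d^2M,\\
\sum_j\Big(\frac{|\lambda_j|-d}{|\lambda_j|+d}\Big)^{1/2}\le M .
\end{gather*}
\end{corollary}

\begin{proof}
For real $z\in\dD\setminus\{0\}$ and $\lambda=\lambda(z)$ we have
\[
z^{-1}-z=a|\lambda^2-d^2|^{1/2}\sign\lambda,\qquad z^{-1}+z=a\lambda,\qquad
\frac{|\lambda|-d}{|\lambda|+d}=\Big(\frac{1-|z|}{1+|z|}\Big)^2 .
\]
Now use \eqref{tr1}, \eqref{tr2}, \eqref{mom} and \eqref{e0}.
\end{proof}

\section{Appendix, bounded analytic functions}

For a finite real measure $\nu$ on $\T$ put
\[
K_\nu(z)=\frac1{2\pi}\int_\T\frac{e^{it}+z}{e^{it}-z}\,d\nu(t),\qquad z\in\dD .
\]
The next statement is the classical factorisation theorem of F.~Riesz and
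Smirnov, see \cite[Ch.~II, Sections 2 and 5]{Ga}.

\begin{theorem}\label{TH}
Let $f$ be bounded and analytic in $\dD$, with $f(0)\ne0$. Then its zeros
satisfy $\sum_j(1-|z_j|)<\infty$, and their Blaschke product \eqref{B}
converges absolutely and locally uniformly in $\dD$ and has the properties in
Theorem \ref{T2}\,i). Moreover, $\log|f(e^{it})|\in L^1(\T)$ and
\[
f=e^{ic}Be^{-K_\sigma}e^{K_\tau},\qquad d\tau=\log|f(e^{it})|\,dt,
\]
for some $c\in\R$ and some finite singular measure $\sigma\ge0$.
\end{theorem}

The following complement is also well known. We include its proof.

\begin{lemma}\label{Lsupp}
If in addition $f$ is continuous on $\overline\dD$, then
$\supp\sigma\subset\{t:f(e^{it})=0\}$.
\end{lemma}

\begin{proof}
Let $f(e^{it_0})\ne0$. Then $|f(re^{it})|\ge\delta>0$ for $r$ close to $1$ and
$t$ in an open interval $U$ containing $t_0$. Since $|B|\le1$ and
$\Re K_\tau\le\log\sup|f|$, the Poisson integral $\Re K_\sigma(re^{it})$ is
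bounded for these $r$ and $t$. The measures $\Re K_\sigma(re^{it})\,dt$
converge weakly to $\sigma$ as $r\to1$, so $\sigma$ has a bounded density on
$U$. Being singular, it vanishes there.
\end{proof}

\end{document}
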